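# Optimal testing of causal Bayesian networks with a constant number of interventions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Bhattacharyya, Daskalakis and Kandasamy test goodness of fit of a causal Bayesian network on $n$ variables, with bounded in-degree and bounded confounded components, using $O(\log n)$ interventions and $\tilde O(n/\varepsilon^2)$ samples per intervention. They ask whether $o(n)$ samples suffice. We show that $O(1)$ interventions and $O(\sqrt n/\varepsilon^2)$ samples *in total* suffice, even if the directed edges are unknown. Both bounds are optimal, and so is the exponent of the alphabet size. We also determine the optimal sample complexity of two-sample testing on a known graph, and of goodness-of-fit testing when the confounding structure is unknown.

## 1. Setting and results

### Models

Let $V$ be a set of $n$ variables over an alphabet $\Sigma$ of size $K\ge2$, partitioned into *blocks* of size at most $\ell$. A *model* consists of:

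- a directed acyclic graph on $V$ of in-degree at most $d$;
- independent hidden variables $U_B$, one for each block $B$;
- a mechanism $\Pr(v_i\mid v_{\mathrm{Pa}(i)},U_{B(i)})$ for each $i\in V$, where $B(i)$ is the block of $i$.

This includes the semi-Markovian networks of [1], with the c-components as blocks. Our lower bounds use only networks of that kind.

An *intervention* $(F,y)$, with $F\subseteq V$ and $y\in\Sigma^V$, leaves $F$ *free* and fixes every other variable to its value in $y$. A sample under it has law
$$
P(v_F)=\mathbb E_U\prod_{i\in F}\Pr(v_i\mid v_{\mathrm{Pa}(i)},U_{B(i)}),\qquad v_{V\setminus F}=y_{V\setminus F}. \tag{1}
$$
The distance $\Delta(\mathcal X,\mathcal Y)$ is the maximum, over interventions, of the total variation distance between the laws of the two models. We write $\mathcal X=\mathcal Y$ if it is zero.

Let $0<\varepsilon\le1$. A *tester* must accept if $\mathcal X=\mathcal Y$ and reject if $\Delta(\mathcal X,\mathcal Y)>\varepsilon$, each with probability at least $2/3$. In *goodness-of-fit* testing, $\mathcal Y$ is given and $\mathcal X$ is sampled. In *two-sample* testing, both are sampled.

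Call two models *compatible* if they have the same blocks and either their graphs have a common topological order or $\ell=1$. Models on the same graph are compatible, and so are any two models without confounding.

### Previous work

The best bound we know of for either problem is that of [1]. It uses $O((3d)^\ell K^{d\ell}\log n)$ interventions, with $\tilde O(K^{\ell(d+7/4)}n/\varepsilon^2)$ samples for each. It holds whether the common graph is known or unknown. Finding a goodness-of-fit tester with $o(n)$ samples is posed there as an open problem.

Sublinear bounds are known for special cases without interventions.

- For product distributions on $\{0,1\}^n$ and $\varepsilon$ below an absolute constant, goodness-of-fit testing takes $\Theta(\sqrt n/\varepsilon^2)$ samples [2, 3]. Two-sample testing takes $\Theta(\sqrt n/\varepsilon^2+n^{3/4}/\varepsilon)$ samples [2]. See [4] for larger alphabets.
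- For fully observed binary Bayesian networks on a known graph, $O(2^{d/2}\sqrt n/\varepsilon^2)$ samples suffice under a balancedness assumption. On an unknown graph, $\Omega(n/\varepsilon^2)$ samples are necessary, even for trees [2].

The later causal result in [5] estimates the distance under one identifiable single-variable intervention. It does not concern $\Delta$.

### New results

Put
$$R=(2d\ell+1)(K^d+1)^\ell,\qquad N=nK^\ell .$$
All sample counts are totals over all interventions. Our testers are non-adaptive and need no positivity or balancedness assumption. Our lower bounds hold for adaptive randomized testers.

**Theorem 1 (goodness of fit).** Suppose $\mathcal Y$, the blocks and $d$ are given, and $\mathcal X$ is compatible with $\mathcal Y$. The graph of $\mathcal X$ may be unknown. There is a tester that uses
$$O(R)\ \text{interventions}\qquad\text{and}\qquad O\!\left(R\log^2R\cdot\sqrt{N}/\varepsilon^2\right)\ \text{samples}.$$
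For fixed $K,d,\ell$, this is $O(1)$ interventions and $O(\sqrt n/\varepsilon^2)$ samples. The running time is then $O(n^{3/2}/\varepsilon^2)$, given the local laws of $\mathcal Y$ defined in Section 2.

**Theorem 2 (optimality).** Let $\varepsilon\le1/7$ and $g=\lfloor n/\ell\rfloor-d\ge1$. There are a known semi-Markovian graph and a model $\mathcal Y$ on it for which every goodness-of-fit tester needs
$$K^{d\ell}/3\ \text{interventions}\qquad\text{and}\qquad \Omega\!\left(K^{d\ell}\sqrt{g\lfloor K/2\rfloor^\ell}\big/\varepsilon^2\right)\ \text{samples}.$$

So for fixed $d,\ell$, the optimal number of interventions is $\Theta(K^{d\ell})$. The optimal number of samples is $K^{d\ell+\ell/2}\sqrt n/\varepsilon^2$, up to a factor $O(\log^2K)$. The total in [1] is $\tilde O(K^{2d\ell+7\ell/4}n/\varepsilon^2)$.

**Theorem 3 (two samples).** For two unknown models on a known graph with known blocks, there is a tester that uses $O(R)$ interventions and
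$$O\!\left(R\log^2R\cdot\big(\sqrt N/\varepsilon^2+N^{3/4}/\varepsilon\big)\right)\ \text{samples}.$$
For fixed $K,d,\ell$ and $\varepsilon$ below an absolute constant, this number of samples is optimal on every graph.

**Theorem 4 (unknown confounding).** Fix $K,d,\ell$ and let $\varepsilon\le 1/7$. Suppose $\mathcal X$ and $\mathcal Y$ are compatible for some *unknown* partition into blocks of size at most $\ell$. The sample complexity of goodness-of-fit testing is:

| $\ell=1$ | $\ell=2$ | $\ell\ge3$ |
|---|---|---|
| $\Theta(\sqrt n/\varepsilon^2)$ | $\Theta(n/\varepsilon^2)$ | $\Theta(n\log n/\varepsilon^2)$ |

Each rate is attained with $O(1)$ interventions. For $\ell\ge3$, the same conclusions hold for two-sample testing on an unknown common graph.

**Remark.** Theorem 1.2 of [1] states that two-sample testing needs $\Omega(\log n)$ interventions. Its proof chooses the hard pair of models after the interventions are fixed, so it does not cover testers that choose interventions at random. Theorem 3 shows that the bound fails for such testers. We make no claim about the corresponding bound for learning.

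### Method

The tester of [1] covers every local experiment and looks for one with discrepancy of order $\varepsilon^2/n$. We show that one random intervention exposes a constant fraction of the *sum* of all local discrepancies, and we test that sum directly. When the edges are unknown, the tester cannot tell which variables are exposed, and the others may be strongly dependent. Lemma 8 handles this.

## 2. Localizing the distance

A *local set* is a nonempty subset $S$ of a block. Let $p_S(\cdot\mid y)$ and $q_S(\cdot\mid y)$ be the laws of $\mathcal X$ and $\mathcal Y$ under the intervention $(S,y)$. Each of these *local laws* depends on at most $d|S|$ coordinates of $y$.

For $a,b\ge0$ define, with $0/0=0$,
$$h(a,b)=(\sqrt a-\sqrt b)^2,\qquad \varphi(a,b)=\frac{(a-b)^2}{a+b+|a-b|/\varepsilon}.$$
Extend both to vectors by summing over coordinates. For scalars,
$$\max(h,\varphi)\le\frac{(a-b)^2}{a+b}\le2h,\qquad \varphi\le\varepsilon|a-b|. \tag{2}$$
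For $\rho\in\{h,\varphi\}$ put
$$D_\rho(S)=\sum_{s\in\Sigma^S}\max_y\rho\big(p_S(s\mid y),q_S(s\mid y)\big).$$

**Lemma 5.** If $a,b$ are nonnegative vectors with sums $\alpha,\beta>0$, then
$$\min(\alpha,\beta)\,\varphi(a/\alpha,b/\beta)\le6\varphi(a,b).$$

*Proof.* Let $G(t,w)=t^2/(w+t/\varepsilon)$. This function is homogeneous of degree one, increasing in $t$ and decreasing in $w$. It satisfies $G(t+t',w)\le2G(t,w)+2G(t',w)$. By Cauchy–Schwarz, $G(\sum t_c,\sum w_c)\le\sum G(t_c,w_c)$.

Assume $\theta=\alpha/\beta\le1$. The left side of the lemma equals $\varphi(a,\theta b)$. We have $a-\theta b=\theta(a-b)+(1-\theta)a$, and $a+\theta b$ dominates both $\theta(a+b)$ and $a$. Hence
$$\varphi(a,\theta b)\le2\theta\,\varphi(a,b)+2\alpha\, G(1-\theta,1).$$
Finally, $\alpha G(1-\theta,1)\le G(\beta-\alpha,\beta)\le2G(\beta-\alpha,\alpha+\beta)\le2\varphi(a,b)$. ∎

**Proposition 6.** Let $\mathcal X,\mathcal Y$ be compatible with $\Delta(\mathcal X,\mathcal Y)>\varepsilon$. Put $\eta_0=\varepsilon^2/6144$. With sums over all local sets:

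(a) if the graphs have a common topological order, then $\sum_SD_\varphi(S)\ge\varepsilon^2/192$;

(b) in all cases, $\sum_SD_h(S)\ge\eta_0$.

*Proof of (a).* Fix an intervention $(F,y)$ whose laws $P,Q$ have $\mathrm{TV}(P,Q)>\varepsilon$. Number $F$ as $1,\dots,r$ in the common order. Put
$$\Gamma_i=\sum_{u\in\Sigma^{i-1}}\min(P(u),Q(u))\;\varphi\big(P(v_i=\cdot\mid u),\,Q(v_i=\cdot\mid u)\big),\qquad\Gamma=\sum_i\Gamma_i ,$$
omitting prefixes $u$ with $P(u)Q(u)=0$.

*Step 1: $\Gamma>\varepsilon^2/16$.* Under $\mu=(P+Q)/2$, the sequence
$$M_i=\frac{P(v_{\le i})-Q(v_{\le i})}{P(v_{\le i})+Q(v_{\le i})}$$
is a martingale with $M_0=0$ and $\mathbb E|M_r|=\mathrm{TV}(P,Q)$. Let $\xi_i=M_i-M_{i-1}$.

Consider a prefix $u$ with $\alpha=P(u)$ and $\beta=Q(u)$. If $\alpha\beta=0$, the next increment vanishes. Otherwise, let the next symbol $c$ have conditional probabilities $p,q$, not both zero. Then
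$$\mu(u,c)=\frac{\alpha p+\beta q}2,\qquad \xi_i=\frac{2\alpha\beta(p-q)}{(\alpha+\beta)(\alpha p+\beta q)},$$
and so
$$\mu(u,c)\,|\xi_i|\le\min(\alpha,\beta)|p-q|,\qquad \mu(u,c)\,\xi_i^2\le2\min(\alpha,\beta)\frac{(p-q)^2}{p+q}.$$

Call $(u,c)$ *small* if $|p-q|\le\varepsilon(p+q)$. For small pairs, $(p-q)^2/(p+q)\le2\varphi(p,q)$. For the others, $|p-q|\le2\varphi(p,q)/\varepsilon$.

Split $\xi_i=\xi_i'+\xi_i''$, with $\xi_i'$ supported on the small pairs and $\xi_i''$ on the others. Subtract from each part its conditional mean given the past. These two means sum to zero. Orthogonality of martingale differences now gives
$$\varepsilon<\mathbb E|M_r|\le\Big(\sum_i\mathbb E\,\xi_i'^2\Big)^{1/2}+2\sum_i\mathbb E|\xi_i''|\le\sqrt{4\Gamma}+4\Gamma/\varepsilon .$$
This forces $\Gamma>\varepsilon^2/16$.

*Step 2: bounding $\Gamma_i$.* Let $S=B(i)\cap\{1,\dots,i\}$ and $O=\{1,\dots,i\}\setminus S$. Write a prefix as $u=(s,o)$, with $s\in\Sigma^{S\setminus\{i\}}$ and $o\in\Sigma^O$. Let $y^o$ be $y$ overwritten by $o$ on $O$.

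Sum out the later variables in (1), and use the independence of $U_{B(i)}$ from the other hidden variables. This gives the factorization (cf. [6])
$$P(s,o,c)=p_S(s,c\mid y^o)\,A(o\mid s),\qquad Q(s,o,c)=q_S(s,c\mid y^o)\,A'(o\mid s).$$
Here $A$ and $A'$ are the expected products of the mechanisms of $O$. They do not depend on the value $c$ of $v_i$, because $i$ comes after $O$. Each sums to $1$ over $o$.

Apply Lemma 5 to the vectors $p_S(s,\cdot\mid y^o)$ and $q_S(s,\cdot\mid y^o)$. The term of $u$ in $\Gamma_i$ is then at most
$$6\big(A(o\mid s)+A'(o\mid s)\big)\sum_c\max_{y'}\varphi\big(p_S(s,c\mid y'),q_S(s,c\mid y')\big).$$
Summing over $o$ and $s$ gives $\Gamma_i\le12D_\varphi(S)$. Different indices $i$ give different sets $S$, since $i=\max S$. This proves (a).

*Proof of (b).* With a common order, (a) and (2) give $\sum_S D_h(S)\ge\varepsilon^2/384$.

Otherwise $\ell=1$. Define a model $\mathcal Z$ whose mechanism at $i$ is $p_{\{i\}}(\cdot\mid y^\circ)$, where $y^\circ$ replaces every coordinate of $y$ outside $\mathrm{Pa}_{\mathcal Y}(i)$ by a fixed symbol. Its graph is the intersection of the two graphs, so it shares a topological order with each.

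Since $q_{\{i\}}(\cdot\mid y^\circ)=q_{\{i\}}(\cdot\mid y)$, each $D_h(\{i\})$ for $(\mathcal Z,\mathcal Y)$ is at most that for $(\mathcal X,\mathcal Y)$. By the triangle inequality for differences of square roots, the value for $(\mathcal X,\mathcal Z)$ is at most four times that for $(\mathcal X,\mathcal Y)$. One of the two new pairs is at distance more than $\varepsilon/2$. Therefore $4\sum_S D_h(S)\ge(\varepsilon/2)^2/384$. ∎

## 3. Random interventions

Say that $F$ *exposes* a local set $S\subseteq B$ in a model if $F\cap B=S$ and no parent of a vertex of $S$ lies in $F\setminus B$. Under $(F,y)$, the sets exposed in $\mathcal X$ take **independent** values with laws $p_S(\cdot\mid y)$. Indeed, each depends only on $y$, on its own block's hidden variable and on private randomness. The same holds for $\mathcal Y$.

Let $\mathcal E$ be the family of sets exposed in both models, and put
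$$W_\rho=\sum_{S\in\mathcal E}\rho\big(p_S(\cdot\mid y),q_S(\cdot\mid y)\big).$$
Draw $y$ uniformly from $\Sigma^V$. Independently, draw $F$ by one of the following variants of the random construction in [1].

- **Design A (known blocks).** Activate each block independently with probability $1/(2d\ell+1)$. Put each vertex of an active block in $F$ independently with probability $K^d/(K^d+1)$.
- **Design B (unknown blocks).** Put each vertex in $F$ independently with probability $1/2$.

A local set has at most $2d\ell$ parents in the two graphs together, and $(1-\frac1{2d\ell+1})^{2d\ell}\ge1/e$. Hence
$$\Pr(S\in\mathcal E)\ge K^{d|S|}/\Lambda, \tag{3}$$
with $\Lambda=eR$ for Design A and $\Lambda=2^{\ell+2d\ell}K^{d\ell}$ for Design B.

**Lemma 7.** If $\mathcal X,\mathcal Y$ are compatible and $\Delta(\mathcal X,\mathcal Y)>\varepsilon$, then
$$\mathbb E\min(W_h,\eta_0)\ge\eta_0/(2\Lambda).$$
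If they have the same graph, the same bound holds for $W_\varphi$.

*Proof.* We first show that
$$\mathbb E_y\,\rho\big(p_S(\cdot\mid y),q_S(\cdot\mid y)\big)\ge D_\rho(S)/(2K^{d|S|}). \tag{4}$$
On a common graph, each summand is a nonnegative function of at most $d|S|$ coordinates of $y$, so (4) is immediate.

For $\rho=h$ and different graphs, identify $\Sigma$ with $\mathbb Z_K$. The function $f(y)=\sqrt{p_S(s\mid y)}-\sqrt{q_S(s\mid y)}$ has at most $2K^{d|S|}$ nonzero Fourier coefficients. Cauchy–Schwarz and Parseval give $\max f^2\le2K^{d|S|}\,\mathbb Ef^2$. Summing over $s$ proves (4).

Let $T=\sum_SD_\rho(S)$. Proposition 6 gives $T\ge\eta_0$, and (3) and (4) give $\mathbb EW_\rho\ge T/(2\Lambda)$. Since $W_\rho\le T$ always, $\min(W_\rho,\eta_0)\ge\eta_0W_\rho/T$. Take expectations. ∎

## 4. Two statistical tests

The first test uses the tensor-squaring idea of Canonne, Chen, Kamath, Levi and Waingarten [7], who test the uniform distribution on the cube against arbitrary distributions with a large mean. We need a version with an arbitrary null distribution and unbounded features.

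**Lemma 8.** Let $Q$ be a known distribution on a finite set $\Omega$. Let $z:\Omega\to\mathbb R^N$ be known, for some $N\ge1$, with $\mathbb E_Qz=0$ and $\mathbb E_Qzz^\top\preceq I$. Let $0<\eta\le1$.

There is a test using $O(\sqrt N/\eta)$ samples from an arbitrary distribution $P$ that accepts with probability at least $2/3$ if $P=Q$. It rejects with probability at least $2/3$ if there exist $D\ge\eta$, $w\in\mathbb R^N$ and $f:\Omega\to\mathbb R$ with
$$f=\langle w,z\rangle\ \text{on }\operatorname{supp}Q,\qquad\|w\|^2\le D,\qquad\mathbb E_Pf=D,\qquad\operatorname{Var}_Pf\le D. \tag{5}$$
The test does not need to know $D$, $w$ or $f$.

*Proof.* Let $m=\lceil C\sqrt N/\eta\rceil$ for a large absolute constant $C$, and let $t=m^2\eta/400$. Call $x$ an *outlier* if $Q(x)=0$ or $\|z(x)\|^2>t/2$. Put $\psi(x)=0$ for outliers and $\psi(x)=z(x)$ otherwise.

Draw samples $X_1,\dots,X_m,Y_1,\dots,Y_m$, and put $k_{ab}=\langle\psi(X_a),\psi(Y_b)\rangle$. Reject if any of the following holds:

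1. more than $m\eta/100$ of the $X_a$ are outliers;
2. $\sum_{a,b}k_{ab}\ge t$;
3. $|\sum_{a,b}\sigma_a\tau_bk_{ab}|\ge t/2$ for at least one of 50 independent uniform choices of $\sigma,\tau\in\{\pm1\}^m$.

Each double sum is an inner product of two vector sums, so it costs $O(mN)$ operations.

We use the following moment bound twice. Let $\Psi$ be any vector-valued map, with $\nu=\mathbb E_P\Psi$ and $A=\mathbb E_P\Psi\Psi^\top$. Let $U=\sum_{a,b}\langle\Psi(X_a),\Psi(Y_b)\rangle$. Only terms sharing a sample are correlated, so
$$\mathbb EU=m^2\|\nu\|^2,\qquad\operatorname{Var}U\le m^2\|A\|_F^2+2m^3\nu^\top A\nu. \tag{6}$$
Let $\delta$ be the probability of an outlier under $P$.

*Suppose $P=Q$.* Markov's inequality gives $\delta\le2N/t\le800\eta/C^2$. So rule 1 fires with probability $O(C^{-2})$.

Take $\Psi=\psi$. Then $A\preceq I$. Also $\nu=-\mathbb E[z\mathbf 1_{\rm outlier}]$, so $\|\nu\|^2\le\delta$ by Cauchy–Schwarz. Thus
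$$\mathbb EU^2\le m^2N+2m^3\delta+m^4\delta^2=O(t^2/C^2).$$
Each signed sum in rule 3 has second moment $m^2\|A\|_F^2\le m^2N=O(t^2/C^2)$. Hence the test rejects with probability $O(C^{-2})$.

*Suppose (5) holds.* If $\delta\ge\eta/50$, rule 1 fires with probability $1-O(1/C)$, by Chebyshev's inequality and $m\eta\ge C$. So assume $\delta<\eta/50$. Then
$$\langle w,\mathbb E_P\psi\rangle=\mathbb E_P[f\mathbf 1_{\rm not\ outlier}]\ge D(1-\delta)-\sqrt{D\delta}\ge D/2,$$
and therefore $\|\mathbb E_P\psi\|^2\ge D/4\ge\eta/4$.

For $j\ge0$ let $e_j=\mathbb E\,k_{11}^{2^j}$. The inequality
$$m^2e_j/100\ge t^{2^j}$$
holds for $j=0$. It fails for all large $j$, because $|k_{11}|\le t/2$. Choose $j$ such that it holds at $j$ and fails at $j+1$. Then $e_{j+1}\le m^2e_j^2/100$.

Apply (6) to $\Psi=\psi^{\otimes2^j}$. Here $U=\sum k_{ab}^{2^j}$, $\|\nu\|^2=e_j$ and $\|A\|_F^2=e_{j+1}$. So
$$\operatorname{Var}U\le m^2e_{j+1}+2m^3e_j\sqrt{e_{j+1}}\le0.21\,(\mathbb EU)^2 .$$
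By Chebyshev's inequality, with probability at least $0.78$ we have $U\ge\mathbb EU/100\ge t^{2^j}$. Suppose this happens.

If $j=0$, rule 2 fires. If $j\ge1$, then $(\sum k_{ab}^2)^{2^{j-1}}\ge U$, so $\sum k_{ab}^2\ge t^2$. Given the samples, each signed sum $Z$ in rule 3 has $\mathbb EZ^2=\sum k_{ab}^2$. It also has $\mathbb EZ^4\le9(\mathbb EZ^2)^2$, by the fourth-moment Khintchine inequality in each set of signs and Minkowski's inequality. Paley–Zygmund gives $\Pr(|Z|\ge t/2)\ge1/16$. So rule 3 fails to fire with probability at most $(15/16)^{50}<0.04$. The test rejects with probability at least $0.74$. ∎

The second test uses the statistic of Chan, Diakonikolas, Valiant and Valiant [8], with a split into heavy and light cells as in [2, 4]. We include the proof because we need the guarantee in terms of $\varphi$.

**Lemma 9.** Let $\bigotimes_jp_j$ and $\bigotimes_jq_j$ be unknown product distributions whose coordinate alphabets have total size at most $N$. Let $0<\eta\le1$. With $O((\sqrt N+\varepsilon N^{3/4})/\eta)$ samples, one can distinguish equality from $\sum_j\varphi(p_j,q_j)\ge\eta$ with probability at least $2/3$.

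*Proof.* Let $m=\lceil C(\sqrt N+\varepsilon N^{3/4})/\eta\rceil$. For each coordinate of each distribution, use an independent $\mathrm{Poisson}(m)$ number of samples. Then $2m$ full samples from each distribution suffice, except with probability at most $2Ne^{-m/3}$, which is small for large $C$.

A *cell* is a coordinate together with a symbol. A cell with probabilities $p,q$ has counts $a\sim\mathrm{Poisson}(mp)$ and $b\sim\mathrm{Poisson}(mq)$, and all counts are independent. Put
$$k=a+b,\qquad Z=\frac{(a-b)^2-k}{k},\qquad\lambda=m(p+q),\qquad r=\frac{p-q}{p+q}.$$
Given $k\ge1$, $Z$ is distributed as $k^{-1}\sum_{u\ne v}\zeta_u\zeta_v$ for $k$ independent signs $\zeta_u$ of mean $r$. So $\mathbb E[Z\mid k]=(k-1)_+r^2$ and $\operatorname{Var}(Z\mid k)\le2+4(k-1)_+r^2$. Also $\operatorname{Var}((k-1)_+)\le\lambda\le1+\mathbb E(k-1)_+$. It follows that
$$\operatorname{Var}Z\le3+5\,\mathbb EZ,\qquad\mathbb EZ=r^2(\lambda-1+e^{-\lambda})\ge r^2\min(\lambda,\lambda^2)/3 .$$
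By (2), $\mathbb EZ\ge m\varphi(p,q)/3$ if $\lambda\ge1$, and $\mathbb EZ\ge m^2\varphi(p,q)^2/(3\varepsilon^2)$ if $\lambda<1$.

Let $\mu$ be the mean of the sum of $Z$ over all cells. Under equality, $\mu=0$. Under the alternative, one of the two kinds of cell carries total $\varphi$ at least $\eta/2$. Using Cauchy–Schwarz for the second kind,
$$\mu\ge\min\Big(\frac{m\eta}6,\frac{m^2\eta^2}{12\varepsilon^2N}\Big)\ge\frac C6\sqrt N$$
for $C\ge2$. The variance of the sum is at most $3N+5\mu$. Reject if the sum exceeds $10\sqrt N$, and apply Chebyshev's inequality. ∎

## 5. The upper bounds

### Proof of Theorem 1

*Testing one intervention.* Fix $(F,y)$ and suppress $y$ from the notation. Keep only the values of the sets exposed in $\mathcal Y$, which the tester can identify. Under $\mathcal Y$ their law is $Q=\bigotimes_Sq_S$. Let $P$ be their law under $\mathcal X$. For each kept $S$ and each $s$ with $q_S(s)>0$, put
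$$z_{S,s}(x)=\frac{\mathbf 1[x_S=s]-q_S(s)}{\sqrt{q_S(s)}} .$$
There are at most $N$ features. Under $Q$ they have mean zero, and their covariance is block diagonal with blocks $I-\sqrt{q_S}\sqrt{q_S}^{\,\top}\preceq I$.

For the analysis only, define $g_S=(p_S-q_S)/(p_S+q_S)$ and
$$f(x)=\sum_{S\in\mathcal E}\big(g_S(x_S)-\mathbb E_{q_S}g_S\big),\qquad D=\sum_{S\in\mathcal E}\sum_s\frac{(p_S(s)-q_S(s))^2}{p_S(s)+q_S(s)} . \tag{7}$$
Set $w_{S,s}=g_S(s)\sqrt{q_S(s)}$ for $S\in\mathcal E$, and zero otherwise. Then $f=\langle w,z\rangle$ on the support of $Q$, $\|w\|^2\le D$ and $\mathbb E_Pf=D$. The sets in $\mathcal E$ are independent under $P$, so
$$\operatorname{Var}_Pf\le\sum_{S\in\mathcal E}\mathbb E_{p_S}g_S^2\le D.$$
Thus (5) holds, and $D\ge W_h$ by (2). Lemma 8 therefore distinguishes $\mathcal X=\mathcal Y$ from $W_h\ge\eta$ with $O(\sqrt N/\eta)$ samples.

*Allocating samples.* We use Levin's work-investment strategy (see [9]). Let $J=\lceil\log_2(12R)\rceil$. For $j=1,\dots,J$, draw $r_j=\lceil72R\,2^{-j}\rceil$ independent interventions from Design A, and test each with $\eta=2^{-j}\eta_0$. The number of interventions is $r=\sum r_j=O(R)$. Reduce the error of each test to $1/(10r)$ by a majority of $O(\log R)$ repetitions. Reject if any test rejects.

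If $\mathcal X=\mathcal Y$, we accept with probability at least $0.9$.

If $\Delta(\mathcal X,\mathcal Y)>\varepsilon$, put $\omega=\min(W_h/\eta_0,1)$. Lemma 7 gives $\mathbb E\omega\ge1/(6R)$. Since
$$\omega\le2^{-J}+\sum_{j=1}^J2^{1-j}\,\mathbf 1[\omega>2^{-j}],$$
we get $\sum_j2^{-j}\Pr(\omega>2^{-j})\ge1/(24R)$. Hence $\sum_jr_j\Pr(\omega>2^{-j})\ge3$. With probability at least $1-e^{-3}$, some intervention has $W_h$ above its threshold. So we reject with probability at least $0.85$.

Finally, $\sum_jr_j2^j=O(R\log R)$, which gives the stated number of samples. For fixed $K,d,\ell$, each sample costs $O(n)$ operations. ∎

### Proof of Theorem 3

The tester now knows $\mathcal E$, and both models give product distributions on these sets. Use the same allocation, with Lemma 9 in place of Lemma 8 and $W_\varphi$ in place of $W_h$.

For optimality, note that every product distribution is a model on every graph, since mechanisms may ignore their inputs. Intervening on such a model only discards coordinates. So the lower bound $\Omega(\sqrt n/\varepsilon^2+n^{3/4}/\varepsilon)$ for two-sample testing of product distributions [2] applies. ∎

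### Upper bounds in Theorem 4

The case $\ell=1$ is Theorem 1. For $\ell\ge2$, use Design B and put $\eta=\eta_0/(4\Lambda)=\Theta(\varepsilon^2)$. If $\Delta(\mathcal X,\mathcal Y)>\varepsilon$, Lemma 7 gives $\Pr(W_h\ge\eta)\ge1/(4\Lambda)$. So $\lceil12\Lambda\rceil=O(1)$ interventions include one with $W_h\ge\eta$, with probability at least $0.95$. It remains to test each intervention with a small constant error.

For $\ell=2$, let $Q$ be the full law of $\mathcal Y$ under the intervention. Consider the span in $L^2(Q)$ of all functions of at most two variables. Let $z$ be an orthonormal basis of its mean-zero subspace, whose dimension is at most $n^2K^2$. The function $f$ in (7) lies in this subspace. Its coefficient vector satisfies $\|w\|^2=\operatorname{Var}_Qf\le D$, because the sets in $\mathcal E$ are also independent under $Q$. So (5) holds, and Lemma 8 uses $O(n/\varepsilon^2)$ samples.

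For $\ell\ge3$, the event $W_h\ge\eta$ implies that some $S\in\mathcal E$ has $h(p_S,q_S)\ge\eta/n$. Apply the one-intervention test of Theorem 1, with a single set and threshold $\eta/n$, to the marginal on every subset of $F$ of size at most $\ell$. Repeat $O(\log n)$ times and take majorities, so that a union bound covers all subsets. The subsets share their samples, so $O(n\log n/\varepsilon^2)$ samples suffice. For two-sample testing on a common graph, use $W_\varphi$ and Lemma 9 in the same way. ∎

## 6. The lower bounds

We use random sign perturbations, following Paninski [10], and the inequality $4\,\mathrm{TV}^2\le\chi^2$.

**Lemma 10.** Let $\varepsilon\le1/7$ and $\delta=7\varepsilon/\sqrt g$. The law of $g$ independent signs of mean $\delta$ is at total variation distance more than $\varepsilon$ from uniform.

*Proof.* Let $Y$ be the sum of the signs and $\theta=g^{-1/2}$. Then $\mathbb Ee^{i\theta Y}=(\cos\theta+i\delta\sin\theta)^g$. Its modulus is at least $(1-\frac1{2g})^g\ge\frac12$. Its argument $g\arctan(\delta\tan\theta)$ lies in $[7\varepsilon,7\varepsilon\tan1]\subseteq[7\varepsilon,\pi/2]$. So $\mathbb E\sin(\theta Y)\ge7\varepsilon/\pi>2\varepsilon$. For uniform signs this expectation is zero. ∎

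### Proof of Theorem 2

*Construction.* Let $\kappa=\lfloor K/2\rfloor$ and $\delta=7\varepsilon/\sqrt g$. Identify a subset $\Sigma'\subseteq\Sigma$ with $[\kappa]\times\{\pm1\}$.

Take $d\ell$ roots, in $\ell$ groups of size $d$. Take $g$ blocks $\{x_{j,1},\dots,x_{j,\ell}\}$, where the parents of $x_{j,k}$ are the $k$th group of roots. For $k\ge2$, a hidden variable $U_{j,k}$, uniform on $\Sigma'$, points to $x_{j,1}$ and $x_{j,k}$. The roots and any leftover vertices are constant unless intervened on. In $\mathcal Y$, all $x_{j,k}$ are independent and uniform on $\Sigma'$.

For $a\in\Sigma^{d\ell}$ and functions $\sigma_j:[\kappa]^\ell\to\{\pm1\}$, define $\mathcal X_{a,\sigma}$ as follows.

- A vertex $x_{j,k}$ whose parents disagree with $a$ takes a fresh uniform value in $\Sigma'$.
- If its parents agree with $a$ and $k\ge2$, it copies $U_{j,k}=(u_k,b_k)$.
- If its parents agree with $a$ and $k=1$, it takes the value $(u_1,b_1)$ with probability $\big(1+\delta\sigma_j(u_1,\dots,u_\ell)\,b_1\cdots b_\ell\big)/(2\kappa)$.

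Suppose the roots differ from $a$. Then either $x_{j,1}$ is fresh, or some hidden sign $b_k$ is unobserved and averages the bias away. So every block is uniform.

If the roots equal $a$, the blocks are independent, with densities $1+\delta\sigma_j(u)\prod_kb_k$ relative to uniform. Lemma 10, applied to the signs $\sigma_j(u)\prod_kb_k$, gives $\Delta(\mathcal X_{a,\sigma},\mathcal Y)>\varepsilon$.

The $x_{j,k}$ have no children, so intervening on them only discards coordinates. Thus an intervention amounts to choosing one of $K^{d\ell}$ root configurations, and only the configuration $a$ is informative.

*Interventions.* Suppose a tester uses at most $r$ interventions. Under $\mathcal Y$, some $a$ is used with probability at most $r/K^{d\ell}$. Its runs on $\mathcal Y$ and on $\mathcal X_{a,\sigma}$ can be coupled to agree until $a$ is used. Hence $r/K^{d\ell}\ge1/3$.

*Samples.* Suppose a tester takes at most $T$ samples, and put $m=\lfloor10T/K^{d\ell}\rfloor$. Under $\mathcal Y$, some $a$ receives at most $T/K^{d\ell}$ samples in expectation. Consider the event that the tester accepts and takes at most $m$ samples at $a$. It has probability at least $2/3-1/10$ under $\mathcal Y$, and at most $1/3$ under every $\mathcal X_{a,\sigma}$.

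This event can be simulated from $m$ samples at $a$, since every other configuration has a known law. So for uniformly random $\sigma$, the mixture law of these $m$ samples is at total variation distance at least $7/30$ from the null law. With an independent copy $\sigma'$,
$$1+\chi^2=\mathbb E_{\sigma,\sigma'}\prod_{j=1}^g\big(1+\delta^2\kappa^{-\ell}\langle\sigma_j,\sigma_j'\rangle\big)^m\le\exp\Big(\frac{gm^2\delta^4}{2\kappa^\ell}\Big),$$
using $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$. Therefore $m=\Omega(\sqrt{g\kappa^\ell}/\varepsilon^2)$, and $T\ge K^{d\ell}m/10$. ∎

### Lower bounds in Theorem 4

The case $\ell=1$ follows from Theorem 2. For $\ell\ge2$ we use the random matching construction of [2] and its extension to triples.

Let $k=\min(\ell,3)$, $g=\lfloor n/k\rfloor$ and $\delta=7\varepsilon/\sqrt g$. Take $k$ rows of $g$ binary variables, and make the leftover variables constant. In $\mathcal Y$, the $kg$ variables are independent uniform signs.

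Partition them uniformly at random into $g$ blocks, each with one variable from every row. In $\mathcal X$, the blocks are independent. Block $B$ has density $1+\delta\sigma_B\prod_{i\in B}x_i$, where the $\sigma_B$ are independent uniform signs. The preceding construction with $d=0$ and $\kappa=1$ realizes this as a semi-Markovian network, and $\mathcal Y$ is a model on the same graph. By Lemma 10, $\Delta(\mathcal X,\mathcal Y)>\varepsilon$.

No observed variable has a child, so interventions only discard coordinates. A tester with $m$ samples therefore requires $\chi^2\ge4/9$ between the mixture law and the null law of $m$ observational samples. Put $\lambda=m\delta^2$.

Let $L,L'$ be the densities of two independent draws of $\mathcal X$, and overlay their partitions. Each connected component $C$ consists of $r_C$ blocks from each partition. In the expansion of $LL'$, a term has nonzero uniform mean only if the blocks chosen from the two partitions have the same union. That union must be a union of components. Hence
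$$\mathbb E_{\rm unif}[LL']=\prod_C(1+s_C\delta^{2r_C}),$$
where, given the partitions, the $s_C$ are independent uniform signs.

Raise this to the power $m$ and average over the signs. A component with $r_C=1$ contributes at most $e^\lambda$. Each of the at most $g/2$ other components contributes at most $\cosh(m\delta^4)\le e^{\lambda^2/(2g^2)}$, because $\delta^2\le1/g$. If $H$ is the number of blocks common to both partitions, then
$$1+\chi^2\le e^{\lambda^2/(4g)}\,\mathbb Ee^{\lambda H}.$$

Write $(g)_r=g(g-1)\cdots(g-r+1)$, which is at least $(g/e)^r$ for $r\le g$. Any $r$ given blocks of the first partition occur in the second with probability $(g)_r^{-(k-1)}$. So $\mathbb E\binom Hr=1/(r!\,(g)_r^{k-2})$. Expanding $e^{\lambda H}=\sum_r\binom Hr(e^\lambda-1)^r$ gives
$$1+\chi^2\le\exp\Big(\frac{\lambda^2}{4g}+(e^\lambda-1)(e/g)^{k-2}\Big).$$

For $k=2$ and $\lambda\le1/10$, this gives $\chi^2<4/9$. Thus $m=\Omega(n/\varepsilon^2)$.

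For $k=3$ and $\lambda\le\frac12\ln g$, it gives $\chi^2\to0$ as $g\to\infty$, uniformly in $\varepsilon$. Thus $m=\Omega(n\log n/\varepsilon^2)$. ∎

## 7. What remains open

We do not know whether the factor $\log^2R$ in Theorem 1 can be removed, or whether a common topological order is needed when $\ell\ge2$. The dependence on $K$ of the second term in Theorem 3 is not shown to be optimal.
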